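\documentclass[journal,11pt,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate,cite}

\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{exa}{Example}[section]
\newtheorem{rem}{Remark}

\newcommand{\vA}{{\bf A}}
\newcommand{\vc}{{\bf c}}
\newcommand{\vp}{{\bf p}}
\newcommand{\vs}{{\bf s}}
\newcommand{\vu}{{\bf u}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vy}{{\bf y}}
\newcommand{\vtx}{\widetilde{\bf x}}
\newcommand{\vty}{\widetilde{\bf y}}
\newcommand{\C}{\mathcal C}
\newcommand{\N}{\mathcal N}
\newcommand{\FF}{\mathbb F}
\newcommand{\EE}{\mathbb E}
\newcommand{\bb}[1]{\llbracket #1\rrbracket}
\newcommand{\rd}[1]{\langle #1\rangle}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
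\newcommand{\dg}{d_{\rm gram}}
\newcommand{\ssyn}{s_{\rm syn}}
\newcommand{\sseq}{s_{\rm seq}}
\newcommand{\scov}{s_{\rm cov}}
\newcommand{\etal}{\emph{et al.}}

\begin{document}

\title{Asymptotically Perfect Codes\\ for DNA Sequence Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study codes for a $q$-ary word of length $n$ that is observed through the unordered collection of its substrings of length $\ell$, when an adversary may alter symbols of the word and may delete or replace substrings. This is the DNA storage channel of Kiah, Puleo and Milenkovic. We show that the largest code with $\ell$-gram distance $d$ has $(1+o(1))q^{n-d+1}/d$ codewords whenever $\ell-5\log_q n\to\infty$, for all but about $2\log_q n$ values of $d$. For every read length with $\ell-\log_q n\to\infty$, the optimal rate at relative distance $\delta$ equals $1-\delta$. We approach this rate with polynomial-time codes when $\ell\ge(1+\epsilon)\log_q n$, and the same codes achieve the capacity of the shotgun sequencing channel. When synthesis errors are also present and $\ell$ is a large multiple of $\log n$, we attain the Gilbert--Varshamov rate of the Hamming metric and determine exactly which error fractions can be corrected at a positive rate. Our tools are random shift registers, de Bruijn sequences and a spectral bound for alignments of words.
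\end{abstract}

\section{Introduction}

Data stored in synthetic DNA~\cite{Church,Goldman} is retrieved by sequencing, which breaks a molecule into short pieces, called \emph{reads}, and reports them in no particular order. Errors enter at every stage. Synthesis may write a wrong symbol, some pieces are never sampled, and others are misread. The basic coding question is how much information can be stored when a given number of errors of each kind has to be corrected.

Kiah, Puleo and Milenkovic~\cite{KPM} made this question precise by introducing the \emph{DNA storage channel}. They described a $q$-ary word of length $n$ by its \emph{profile vector}, which counts its substrings of length $\ell$, and showed that errors can be corrected when the profiles of the codewords are far apart in the \emph{$\ell$-gram distance}. For fixed $\ell$ and fixed distance $d$, they found the order of growth of the largest code, which is polynomial in $n$. A positive rate, however, requires $\ell\ge\log_q n-O(1)$, and the parameters that motivated~\cite{KPM} are $n=1000$ and $\ell\ge100$. In this range, their construction from Varshamov codes guarantees each unit of distance at a cost of about $\ell$ redundant symbols.

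The paper makes three contributions. The first is to \emph{determine the size of optimal codes}. For long reads, we prove that the optimal redundancy is
\[
d-1+\log_q d+o(1),
\]
whether $d$ is constant, linear in $n$, or anything in between. Thus a unit of distance costs one symbol, and the Singleton bound is asymptotically attained over every alphabet, including the binary one. At the level of rates, this remains true as soon as $\ell-\log_q n\to\infty$. The second contribution is a \emph{Gilbert--Varshamov bound for all three types of errors}. It yields the exact region of error fractions that admit codes of positive rate, and its exponent cannot be improved without improving the classical bound for the Hamming metric. The third is an \emph{efficient construction} that approaches the optimal rate for lost and corrupted reads. It also gives explicit capacity-achieving codes for the shotgun sequencing channel, whose capacity Ravi \etal{}~\cite{RVS} obtained by random coding.

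In the absence of errors, rate one is known to be achievable with logarithmic read lengths, by work of Chang \etal{}~\cite{Chang}, Gabrys and Milenkovic~\cite{GM}, and Elishco \etal{}~\cite{Elishco}. The closest results with errors concern losses on the scale of one read length. Chang \etal{} correct fewer than $\ell$ lost reads, Gabrys and Milenkovic allow runs of fewer than $\ell$ consecutive losses, and Marcovich and Yaakobi~\cite{MY} recover the covered part of a word after fewer than $3\ell$ arbitrary losses. The models of~\cite{YBMY,WSG} require the reads to cover the word. The papers~\cite{GM,MY,WSG} also allow a few substitutions inside every read, an error model that we do not treat. Yehezkeally and Polyanskii~\cite{YP} handle synthesis errors with words that remain free of repeats after the errors occur. Related codes for non-overlapping fragments appear in~\cite{Torn,LR}.

Most of these constructions either join reads along unique overlaps, following Ukkonen~\cite{Ukkonen}, or locate them by embedded indices. Overlaps disappear when long runs of reads are lost, and indices consume a constant fraction of the rate when $\ell=\Theta(\log n)$. We instead take the codewords to be trajectories of feedback shift registers. A random feedback function gives codes of optimal size, and a feedback function whose table is itself a codeword of a Hamming-metric code gives efficient ones.

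\section{Profile Vectors and Error-Correcting Codes}\label{sec:profile}

Fix $q\ge2$ and write $\bb{q}=\{0,1,\ldots,q-1\}$. Logarithms are to base $q$, and $2\le\ell\le n$. A substring of length $j$ is a \emph{$j$-gram}. A word $\vx\in\bb{q}^n$ has $K\triangleq n-\ell+1$ reads
\[
\vx\rd{a}\triangleq x_ax_{a+1}\cdots x_{a+\ell-1},\qquad a\in\bb{K}.
\]
Its \emph{profile vector} $\vp(\vx)$ lists how often each word of $\bb{q}^\ell$ occurs among them. Two words \emph{share $k$ reads} if their multisets of reads intersect in at least $k$ elements. For $\vx,\vy\in\bb{q}^n$, the \emph{$\ell$-gram distance} of~\cite{KPM} is
\[
\dg(\vx,\vy)=\tfrac12\|\vp(\vx)-\vp(\vy)\|_1 .
\]
Hence $\dg(\vx,\vy)\le t$ exactly when $\vx$ and $\vy$ share $K-t$ reads. A set of words with pairwise distances at least $d$ is an \emph{$\ell$-gram reconstruction code} of distance $d$, and $C(n,d;q,\ell)$ denotes the largest size of such a code.

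The DNA storage channel first changes at most $\ssyn$ symbols of its input (\emph{synthesis errors}). From the reads of the resulting word, it then deletes at most $\scov$ (\emph{coverage errors}) and replaces at most $\sseq$ by arbitrary $\ell$-grams (\emph{sequencing errors}). A code corrects these errors if no two codewords can produce the same multiset.

\begin{prop}\label{prop:channel}
Let $s=\ssyn$ and $t=\scov+2\sseq$. Two words $\vx,\vy$ can produce the same output if and only if $\dg(\vtx,\vty)\le t$ for some words $\vtx,\vty$ within Hamming distance $s$ of $\vx,\vy$, respectively.
\end{prop}

\begin{proof}
An output obtained from the synthesized word $\vtx$ lies within $L_1$-distance $t$ of $\vp(\vtx)$. So a common output forces $\dg(\vtx,\vty)\le t$. Conversely, pair the at most $t$ unshared reads of $\vtx$ with those of $\vty$. Delete at most $\scov$ pairs, turn the first read into the second in at most $\sseq$ pairs, and do the opposite in the remaining at most $\sseq$ pairs.
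\end{proof}

We may therefore write $M(n,s,t;q,\ell)$ for the largest size of a code for the channel, and $M(n,0,t;q,\ell)=C(n,t+1;q,\ell)$. If $t\ge K$, only one codeword is possible. From now on, $0\le t<K$ and
\begin{equation}\label{eq:param}
d=t+1,\qquad m=n-t,\qquad k=K-t=m-\ell+1 .
\end{equation}
A word of length $n$ has $d$ substrings of length $m$, and each of them has $k$ reads. Let $A_q(m,D)$ be the largest size of a $q$-ary code of length $m$ and Hamming distance at least $D$.

\begin{prop}\label{prop:singleton}
We have $M(n,s,t;q,\ell)\le A_q(m,2s+1)$. In particular, $C(n,d;q,\ell)\le q^m$.
\end{prop}

\begin{proof}
If the prefixes of length $m$ of two words differ in at most $2s$ places, then $s$ substitutions in each word make these prefixes equal. The resulting words share $k$ reads.
\end{proof}

The rest of the paper shows how close these simple bounds are to the truth. We state the results on code sizes in Section~\ref{sec:main} and prove them in Sections~\ref{sec:count}--\ref{sec:syn}. Section~\ref{sec:construct} contains the efficient construction, and Section~\ref{sec:decoding} describes its decoder.

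\section{The Size of Optimal Codes}\label{sec:main}

\subsection{Coverage and Sequencing Errors}

We begin with the main theorem, whose proof is deferred to Section~\ref{sec:fsr}.

\begin{thm}\label{thm:perfect}
For all parameters as in~\eqref{eq:param} with $k\ge2$,
\[
1-2dq^{-k/2}-6n^2d^3q^{2-\ell}\ \le\ \frac{C(n,d;q,\ell)}{q^{n-d+1}/d}\ \le\ 1+2dq^{-\floor{k/2}}.
\]
In particular, if $\ell-2\log n-3\log d\to\infty$ and $n-\ell-d-2\log d\to\infty$, then
\[
C(n,d;q,\ell)\sim\frac{q^{n-d+1}}{d}.
\]
\end{thm}

The codes in the lower bound are asymptotically perfect, in the sense that all but a vanishing fraction of the words of length $m$ occur in exactly one codeword.

\begin{exa}
Take the parameters $q=4$, $n=1000$ and $\ell=100$ from~\cite{KPM}. For every $d\le800$, Theorem~\ref{thm:perfect} gives $C(n,d;q,\ell)=4^{1001-d}/d$ with relative error below $10^{-27}$. For instance, correcting $155$ lost and $50$ corrupted reads out of $901$ requires $d=256$. The optimal redundancy is then $259$ nucleotides, up to an error below $10^{-27}$.
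\end{exa}

\begin{rem}\hfill
\begin{enumerate}[(i)]
\item Neither condition in Theorem~\ref{thm:perfect} can simply be dropped. If $n^2q^{-\ell}$ tends to a positive constant, then a positive fraction of all words are not determined by their profiles~\cite{DFS}, so the formula fails for $d=1$. If $k=1$, one periodic word for each necklace of length $\ell$ gives a code of size at least $q^\ell/\ell$, which exceeds $q^m/d$ for $d>\ell$.
\item As in~\cite{KPM}, one may require all reads to lie in a set $S\subseteq\bb{q}^\ell$. The proof then gives the same bounds, with $n(1-|S|q^{-\ell})$ subtracted on the left. By Hoeffding's inequality, this term is at most $2/n$ when $q=4$ and $S$ consists of the $\ell$-grams whose GC-count is within $\sqrt{\ell\ln n}$ of $\ell/2$.
\end{enumerate}
\end{rem}

The next theorem is less precise, but it is informative for much shorter reads.

\begin{thm}\label{thm:all}
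Let $\mu=n^2q^{1-\ell}$. For all $1\le d\le K$,
\[
\frac{q^{n-d+1}}{4nd}\,e^{-4\mu-4\sqrt{\mu d}}\ \le\ C(n,d;q,\ell)\ \le\ q^{n-d+1}.
\]
\end{thm}

Thus the optimal redundancy is $(1+o(1))d$ whenever $d/(\mu+\log n)\to\infty$. We also obtain the optimal rate everywhere outside the window $\ell=\log n+O(1)$.

\begin{cor}\label{cor:rate}
Suppose that $d\le K$ and $d/n\to\delta$. Then $\frac1n\log C(n,d;q,\ell)$ tends to $1-\delta$ if $\ell-\log n\to\infty$, and to $0$ if $\ell-\log n\to-\infty$.
\end{cor}

\begin{proof}
In the first case $\mu=o(n)$. The second case is the usual count of profiles (cf.~\cite{Chang}), of which there are at most $\binom{n+q^\ell}{q^\ell}=q^{o(n)}$.
\end{proof}

\subsection{All Three Types of Errors}

A synthesis error changes up to $\ell$ reads, and the reduction in~\cite{KPM} charges it $2\ell$ units of distance. That reduction handles fewer than $n/(2\ell)$ such errors. The following theorem allows a constant fraction. Let $H_q(p)=p\log(q-1)-p\log p-(1-p)\log(1-p)$.

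\begin{thm}\label{thm:syn}
For every $\epsilon>0$, there is a constant $c_0=c_0(q,\epsilon)$ such that if $\ell\ge c_0\log n$ and $2s/m\le1-1/q-\epsilon$, then
\[
\frac{q^{m(1-H_q(2s/m))}}{2n^9}\ \le\ M(n,s,t;q,\ell)\ \le\ A_q(m,2s+1).
\]
\end{thm}

Up to a polynomial factor, the left side is the Gilbert--Varshamov bound on the right side. We do not close the gap between the two, which is the classical problem for the Hamming metric. The bounds do, however, determine when the rate is positive.

\begin{cor}\label{cor:region}
Suppose that $\ell=o(n)$ and $(\ssyn,\sseq,\scov)/n\to(\sigma_{\rm syn},\sigma_{\rm seq},\sigma_{\rm cov})$, and let $\delta=\sigma_{\rm cov}+2\sigma_{\rm seq}$. If
\begin{equation}\label{eq:region}
\sigma_{\rm cov}+2\sigma_{\rm seq}+\frac{2q}{q-1}\,\sigma_{\rm syn}<1
\end{equation}
and $\ell/\log n$ exceeds a suitable constant, then the errors can be corrected at asymptotic rate
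\[
(1-\delta)\left(1-H_q\left(\frac{2\sigma_{\rm syn}}{1-\delta}\right)\right)>0 .
\]
If~\eqref{eq:region} fails, then the optimal rate tends to zero.
\end{cor}

\begin{proof}
For $\delta<1$, condition~\eqref{eq:region} says that $\lim 2s/m<1-1/q$. If it holds, apply Theorem~\ref{thm:syn}. If it fails, apply Proposition~\ref{prop:singleton} and the asymptotic Plotkin bound~\cite{vanLint}. For $\delta\ge1$, either $t\ge K$ or $m=o(n)$.
\end{proof}

\section{Enumeration of Neighbors and Proof of Theorem~\ref{thm:all}}\label{sec:count}

A word that is close to $\vx$ consists largely of pieces copied from $\vx$. To pass from one piece to the next, it must either give up many shared reads or use a repeat in $\vx$. We account for both possibilities with a single weight.

A \emph{jump} of $\vx\in\bb{q}^n$ is a triple $(a,b,g)$ with $a,b\in\bb{K}$ and $0\le g\le t$ such that either
\begin{enumerate}[(i)]
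\item $g\ge\ell-1$; or
\item $g\le\ell-2$, $b\ne a+g+1$, and the last $\ell-1-g$ symbols of $\vx\rd{a}$ equal the first $\ell-1-g$ symbols of $\vx\rd{b}$.
\end{enumerate}
Fix $0<z\le1$ and give the jump the \emph{weight} $z^gq^{-\min(g,\ell-1)}$. Let $\psi(\vx)$ be the total weight of all jumps of $\vx$, and let $\psi_0(\vx)$ be the total weight of those with $b\le t$.

In a uniformly random word, the $j$-grams at two different positions are equal with probability $q^{-j}$, even when they overlap. So each triple contributes at most $z^gq^{1-\ell}$ in expectation, and
\begin{equation}\label{eq:mean}
\EE\,\psi\le n^2q^{1-\ell}\sum_{g=0}^tz^g,\qquad
\EE\,\psi_0\le nd\,q^{1-\ell}\sum_{g=0}^tz^g .
\end{equation}

Let $\N(\vx)$ be the set of words in $\bb{q}^n$ having a prefix that shares $k$ reads with $\vx$ but has no $m$-gram in common with $\vx$. The prefix may be the whole word.

\begin{lem}\label{lem:count}
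For every $\vx\in\bb{q}^n$,
\[
|\N(\vx)|\le d\,q^tz^{-t}\bigl(d\,\psi(\vx)+n\,\psi_0(\vx)\bigr)e^{\psi(\vx)}.
\]
\end{lem}

\begin{proof}
Let $\vw$ be such a prefix of $\vy\in\N(\vx)$. Choose positions $i_1<\cdots<i_k$ and distinct positions $a_1,\ldots,a_k$ such that $\vw\rd{i_j}=\vx\rd{a_j}$ for all $j$, with $\sum_ji_j$ as small as possible. Put $g_j=i_{j+1}-i_j-1$. Since $i_k\le K-1$, we have $i_1+\sum_jg_j\le t$.

Call step $j$ \emph{smooth} if $g_j\le\ell-2$ and $a_{j+1}=a_j+g_j+1$. For any other step, $(a_j,a_{j+1},g_j)$ is a jump of $\vx$, because for $g_j\le\ell-2$ the two reads of $\vw$ overlap in $\ell-1-g_j$ symbols. Let $J$ be the set of these jumps. It is nonempty, since otherwise $\vw$ and $\vx$ would have a common substring of length at least $k+\ell-1=m$.

We claim that $(i_1,a_1,J)$ determines all the pairs $(i_j,a_j)$. Consider a smooth step $j$ and let $1\le u\le g_j$. The reads at $i_j$ and $i_{j+1}$ together cover the read at $i_j+u$, so $\vw\rd{i_j+u}=\vx\rd{a_j+u}$. It follows that
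\begin{equation}\label{eq:old}
a_j+u\in\{a_1,\ldots,a_{j-1}\}.
\end{equation}
Indeed, if $a_j+u=a_{j'}$ with $j'>j$, we could replace the $j'$th pair by $(i_j+u,a_j+u)$. If $a_j+u$ is none of $a_1,\ldots,a_k$, we could replace the $(j+1)$st pair by it. Either change lowers $\sum_ji_j$.

Now move a pointer $(i,a)$, starting from $(i_1,a_1)$. If the value $a$ is being visited for the first time and $J$ contains a triple $(a,b,g)$, go to $(i+g+1,b)$. Otherwise, go to $(i+1,a+1)$. Stop when $k$ different values of $a$ have been visited. By~\eqref{eq:old} and induction on $j$, the first visits occur precisely at $(i_1,a_1),\ldots,(i_k,a_k)$. This proves the claim.

These pairs determine all symbols of $\vy$ covered by the reads at $i_1,\ldots,i_k$, and there are $m+\sum_j\min(g_j,\ell-1)$ such symbols. Hence each description $(i_1,a_1,J)$ accounts for at most
\[
q^t\prod_{(a,b,g)\in J}q^{-\min(g,\ell-1)}\le q^tz^{-t}W(J)
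\]
words $\vy$, where $W(J)$ is the product of the weights of the jumps in $J$.

The sum of $W(J)$ over all sets $J$ that contain a given jump is at most $e^{\psi(\vx)}$ times the weight of that jump. Moreover, the smallest $a_j$ is at most $K-k=t$, and it is not reached by a smooth step. So either $a_1\le t$, or $J$ contains a jump with $b\le t$. The sum of $W(J)$ over the pairs $(a_1,J)$ is at most $d\psi(\vx)e^{\psi(\vx)}$ in the first case and at most $n\psi_0(\vx)e^{\psi(\vx)}$ in the second. Finally, there are $d$ choices for $i_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The upper bound is Proposition~\ref{prop:singleton}. A word within distance $t$ of $\vx$ either belongs to $\N(\vx)$ or is one of at most $d^2q^t$ words that have an $m$-gram in common with $\vx$. Since $\psi_0\le\psi$ and $1+\psi e^\psi\le e^{2\psi}$, the number of such words is at most
\[
2nd\,q^tz^{-t}e^{2\psi(\vx)}.
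\]
Take $z=1/(1+u)$ with $u=2\sqrt{\mu/d}$. Then $z^{-t}\le e^{ud}$, and~\eqref{eq:mean} gives $\EE\,\psi\le\mu(1+1/u)$. At least half of all words thus satisfy $\psi\le2\mu(1+1/u)$. Each of them has at most $2nd\,q^te^{4\mu+4\sqrt{\mu d}}$ words within distance $t$. Choosing codewords greedily among them gives the lower bound.
\end{proof}

\section{Random Shift Registers and Proof of Theorem~\ref{thm:perfect}}\label{sec:fsr}

Consider the de Bruijn graph whose nodes are the words of length $m$. A codeword traces a walk through $d$ nodes, and in a code of distance $d$ these walks are disjoint. For the upper bound, we show that few of the walks can revisit a node. For the lower bound, we pack the graph with paths at random and show that few of them have to be discarded.

\subsection{The Upper Bound}

At most $q^m/d$ codewords have $d$ distinct $m$-grams. Any other codeword contains some $m$-gram at two positions $i$ and $i+P$ with $P\ge1$. Let $\kappa=\ceil{k/2}$.

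If $P<\kappa$, then this $m$-gram has period $P$. Fewer than $q^\kappa$ words of length $m$ have a period below $\kappa$, and each occurs in at most one codeword.

If $P\ge\kappa$, let $\vw$ be the prefix of length $\kappa+\ell-1$ of the $m$-gram. Its two occurrences use disjoint sets of read positions, so the profile of the codeword is at least $2\vp(\vw)$ in every coordinate. Two codewords with the same $\vw$ would share $2\kappa\ge k$ reads. Hence there are at most $q^{\kappa+\ell-1}=q^{m-\floor{k/2}}$ codewords of this kind.

Altogether, $C(n,d;q,\ell)\le q^m/d+2q^{m-\floor{k/2}}$, as required.

\subsection{A Random Packing of Paths}

Choose $f:\bb{q}^{m-1}\to\bb{q}$ uniformly at random. With addition modulo $q$, the map
\[
F(u_0u_1\cdots u_{m-1})=u_1\cdots u_{m-1}\bigl(u_0+f(u_1\cdots u_{m-1})\bigr)
\]
is a permutation of $\bb{q}^m$, known as a nonsingular feedback shift register~\cite{Golomb}. A word $\vw$ of length at least $m$ \emph{follows $f$} if each of its $m$-grams after the first is the image under $F$ of the preceding one. This prescribes the value of $f$ at the $(m-1)$-grams of $\vw$ in positions $1,\ldots,|\vw|-m$, which we call its \emph{inner grams}. If they are distinct, then
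\begin{equation}\label{eq:follow}
\Pr[\vw\text{ follows }f]=q^{m-|\vw|}.
\end{equation}
Exactly $q^m$ words of each length at least $m$ follow $f$, one for each initial $m$-gram.

\begin{lem}\label{lem:cycles}
The expected number of cycles of $F$ is at most $2q^{(m+1)/2}$.
\end{lem}

\begin{proof}
Let $L$ be the length of the cycle through a uniformly random node. If $L\le j$, then the word of length $m+j-1$ that starts at this node and follows $f$ has a repeated $(m-1)$-gram. By~\eqref{eq:follow}, each word without such a repeat arises with the same probability as under the uniform distribution. Therefore $\Pr[L\le j]\le\binom{j+1}{2}q^{1-m}\le j^2q^{1-m}$. The expected number of cycles is
\[
q^m\,\EE[1/L]\le q^m\int_0^\infty\min(1,u^{-2}q^{1-m})\,du=2q^{(m+1)/2}.\qedhere
\]
\end{proof}

On each cycle of $F$, of length $L$ say, start at a uniformly random node and mark off $\floor{L/d}$ consecutive disjoint paths of $d$ nodes each. Let $\C_0$ be the set of words of length $n$ spelled by these paths. No two of them have a common $m$-gram. Given $f$, a word that follows $f$ belongs to $\C_0$ with probability at most $1/d$. Since $m-1\ge k$, Lemma~\ref{lem:cycles} gives
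\begin{equation}\label{eq:C0}
\EE|\C_0|\ge\frac{q^m}{d}-2q^{(m+1)/2}\ge\frac{q^m}{d}\bigl(1-2dq^{-k/2}\bigr).
\end{equation}

\subsection{Expurgation}

Set $z=1$ and call $\vx\in\bb{q}^n$ \emph{good} if $\psi(\vx)<1$. The reads of a good word are distinct. Indeed, if $\vx\rd{a'}=\vx\rd{a}$ with $a'<a$, then $(a,a'+1,0)$ is a jump of weight one. Since $k\ge2$, we have $m-1\ge\ell$, so the $(m-1)$-grams of a good word are distinct too.

By~\eqref{eq:mean}, the fraction of words that are not good is at most $n^2dq^{1-\ell}$. Applying~\eqref{eq:follow} to the good words, we see that the same bound holds for the expected fraction among the $q^m$ words that follow $f$. Hence
\begin{equation}\label{eq:bad}
\EE|\{\vx\in\C_0:\vx\text{ is not good}\}|\le\frac{q^m}{d}\,n^2dq^{1-\ell}.
\end{equation}
(For Remark~1(ii), we also require good words to have all their reads in $S$.)

A \emph{rival} of $\vx$ is a good word that follows $f$, shares $k$ reads with $\vx$, and has no $m$-gram in common with $\vx$.

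\begin{lem}\label{lem:rival}
If $\vx$ is good, then $\Pr[\vx\text{ has a rival}\mid\vx\text{ follows }f]\le q^{1-t}|\N(\vx)|$.
\end{lem}

\begin{proof}
Let $\vy$ be any good word that shares $k$ reads with $\vx$ and has no $m$-gram in common with it. If at most one inner gram of $\vy$ occurs in $\vx$, put $\vw=\vy$. Otherwise, let $\vw$ be the prefix of $\vy$ that ends with the second such inner gram. In the latter case, $\vw$ contains two different $(m-1)$-grams of $\vx$. Each consists of $k-1$ consecutive reads of $\vx$, and together they contain at least $k$ distinct reads. So in both cases $\vw$ shares $k$ reads with $\vx$, and all $q^{n-|\vw|}$ extensions of $\vw$ to length $n$ lie in $\N(\vx)$.

Let $\mathcal W$ be the set of words $\vw$ obtained in this way. By the rule that defines them, none is a proper prefix of another. Therefore $\sum_{\vw\in\mathcal W}q^{n-|\vw|}\le|\N(\vx)|$.

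The event that $\vx$ follows $f$ involves only the values of $f$ at $(m-1)$-grams of $\vx$. The inner grams of a word $\vw\in\mathcal W$ are distinct, and at most one of them occurs in $\vx$. So $\vw$ follows $f$ with conditional probability at most $q^{m+1-|\vw|}=q^{1-t}q^{n-|\vw|}$. If $\vx$ has a rival, then some word of $\mathcal W$ follows $f$, and the union bound completes the proof.
\end{proof}

By~\eqref{eq:follow} and Lemmas~\ref{lem:count} and~\ref{lem:rival}, a good word $\vx$ lies in $\C_0$ and has a rival with probability at most
\[
\frac1d\,q^{-t}q^{1-t}|\N(\vx)|\le e\,q^{1-t}\bigl(d\,\psi(\vx)+n\,\psi_0(\vx)\bigr).
\]
Summing over $\vx$ and using~\eqref{eq:mean}, we obtain
\begin{equation}\label{eq:rivals}
\EE|\{\vx\in\C_0:\vx\text{ is good and has a rival}\}|\le\frac{q^m}{d}\,2e\,n^2d^3q^{2-\ell}.
\end{equation}

Delete from $\C_0$ the words counted in~\eqref{eq:bad} and~\eqref{eq:rivals}. Two remaining words that shared $k$ reads would be rivals of each other, so the remaining code has distance at least $d$. Since $2e+1/q<6$, inequalities~\eqref{eq:C0}--\eqref{eq:rivals} show that its expected size satisfies the required lower bound. This completes the proof of Theorem~\ref{thm:perfect}.

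\section{Alignment Graphs and Proof of Theorem~\ref{thm:syn}}\label{sec:syn}

Synthesis errors can create repeats, so it no longer suffices to choose codewords that have few of them. We instead bound directly the probability that two random words can produce the same output.

Take the $n$ symbol positions of one word and the $n$ symbol positions of another as the two sides of a bipartite graph. A \emph{segment} is a set of edges $\{(a+j,i+j):j\in\bb{L}\}$ with $L\ge\ell$. There are at most $n^3$ segments. Let $\Gamma$ be a union of segments, without isolated nodes, and let $v_1,v_2,\ldots\ge2$ be the sizes of its connected components. We call $\Gamma$ an \emph{alignment} if $\sum_iv_i\ge2m$, and define its \emph{excess} as
\[
{\rm ex}(\Gamma)\triangleq\Bigl(\sum_iv_i-2m\Bigr)+\sum_i(v_i-2).
\]
A single segment of length $m$ has excess zero. The next lemma shows that many segments are needed only when the excess is large. Let $h=\floor{\ell/2}$.

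\begin{lem}\label{lem:align}
Suppose that $\vtx,\vty\in\bb{q}^n$ share $k$ reads. Then, for some $r\ge1$, there is an alignment $\Gamma$ that is a union of at most $3r$ segments, has ${\rm ex}(\Gamma)\ge h(r-1)/2$, and joins only equal symbols of $\vtx$ and $\vty$.
\end{lem}

\begin{proof}
Match $k$ read positions of $\vtx$ with $k$ read positions of $\vty$ that carry the same reads. Each matched pair gives a segment of length $\ell$ joining equal symbols. Repeatedly merge segments that have a common edge, until a family of edge-disjoint segments remains. Each member of this family covers an interval on either side, and the last $\ell$ positions of the interval form a matched read.

On either side, the family covers exactly $m+G$ nodes. Here $G$ is the number of unmatched read positions on that side which precede the last matched position and lie at most $\ell-1$ after some matched position. For each side, select a minimal subfamily that covers all these nodes. Let $r$ be the size of the larger subfamily, and work on its side from now on.

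Let $I_1,\ldots,I_r$ be the intervals of this subfamily, with right ends $u_1<\cdots<u_r$. By minimality, $I_j$ and $I_{j+2}$ are disjoint. For each odd $j<r$, the read position $a=u_j-\ell+1$ is matched and is not the last matched position. There are two cases.
\begin{enumerate}[(i)]
\item None of $a+1,\ldots,a+h$ is matched. Then these $h$ positions, which lie in $I_j$, are counted by $G$.
\item One of them is matched. The segment containing this matched read covers $a+h,\ldots,u_j+1$, so it is not the segment of $I_j$. We select it as well. Then at least $\ell-h\ge h$ nodes of $I_j$ lie in two selected segments.
\end{enumerate}

Let $\Gamma$ be the union of all selected segments, of which there are at most $3r$. Let $D$ be the number of nodes on our side that have degree at least two in $\Gamma$. There are $\floor{r/2}$ odd values $j<r$, and so $G+D\ge h(r-1)/2$. The graph $\Gamma$ has at least $2m+G$ nodes. A component that contains $D'\ge1$ of the $D$ nodes also contains two nodes of the other side, so its size is at least $D'+2$. Hence ${\rm ex}(\Gamma)\ge G+D$.
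\end{proof}

Label the two sides with the symbols of $\vx$ and $\vy$. Let ${\rm cost}_\Gamma(\vx,\vy)$ be the least number of labels that must be changed to make every component of $\Gamma$ constant. For $0\le\lambda<1$, put
\[
\theta=\frac{1+(q-1)\lambda}{q},\qquad
\alpha=\frac{1+(q-1)\sqrt\lambda}{q},\qquad
\omega=\max\Bigl(\sqrt\theta,\frac{\alpha}{\sqrt\theta}\Bigr).
\]
We use the convention $0^0=1$.

\begin{lem}\label{lem:spectral}
We have $\omega<1$. If $\vx,\vy$ are independent and uniform, then every alignment $\Gamma$ satisfies
\[
\EE\,\lambda^{{\rm cost}_\Gamma(\vx,\vy)}\le\theta^m\omega^{{\rm ex}(\Gamma)}.
\]
\end{lem}

\begin{proof}
Let $\vA$ be the $q\times q$ matrix with diagonal entries $1/q$ and all other entries $\sqrt\lambda/q$. Its eigenvalues are $\alpha$ and, with multiplicity $q-1$, the number $(1-\sqrt\lambda)/q\in(0,\alpha]$. Since ${\rm tr}\,\vA^2=\theta$, we have $\alpha^2<\theta<1$, and so $\omega<1$.

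Arrange the $v$ nodes of a component around a circle in any order. Changing one label removes at most two of the disagreements among the $v$ consecutive pairs. So the cost of the component is at least half the number of disagreements, and the expectation of $\lambda$ raised to this cost is at most
\[
{\rm tr}\,\vA^v\le\theta\alpha^{v-2}=\theta^{v/2}\bigl(\alpha/\sqrt\theta\bigr)^{v-2}.
\]
The labels of different components are independent, and multiplying these bounds gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:syn}]
The upper bound is Proposition~\ref{prop:singleton}. Put $p=2s/m$ and $\lambda=p/((q-1)(1-p))$, so that
\[
\lambda^{-2s}\theta^m=q^{-m(1-H_q(p))}.
\]
Since $p\le1-1/q-\epsilon$, the value $\lambda$ lies in a compact subset of $[0,1)$ depending only on $q$ and $\epsilon$. Thus $\omega$ is bounded away from one, and we may choose $c_0$ so that $\ell\ge c_0\log n$ implies $n^9\omega^{h/2}\le1/2$.

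Suppose that $\vx$ and $\vy$ can produce the same output. By Proposition~\ref{prop:channel}, we have ${\rm cost}_\Gamma(\vx,\vy)\le2s$ for some $r$ and some $\Gamma$ as in Lemma~\ref{lem:align}. For each $r$, there are at most $n^{9r}$ such alignments. By Markov's inequality and Lemma~\ref{lem:spectral}, two independent uniform words can produce the same output with probability at most
\[
\lambda^{-2s}\theta^m\sum_{r\ge1}n^{9r}\omega^{h(r-1)/2}\le2n^9q^{-m(1-H_q(p))}.
\]
This event includes the case $\vx=\vy$. By Tur\'an's theorem~\cite{AS}, there is a code whose size is at least the reciprocal of this probability.
\end{proof}

\section{Constructive Lower Bounds}\label{sec:construct}

The codes obtained so far come with no efficient algorithms. We now approach the rate in Corollary~\ref{cor:rate} explicitly.

\begin{thm}\label{thm:explicit}
Fix $\beta>1$ and $\delta,\epsilon\in(0,1)$, and suppose that $\beta\log n\le\ell=o(n)$. For all large $n$, there is a code in $\bb{q}^n$ of rate at least $1-\delta-\epsilon$ and $\ell$-gram distance at least $\delta n$, with deterministic polynomial-time encoding and decoding. The decoder recovers the message of a codeword $\vx$ from any multiset of $\ell$-grams whose count vector $\vu$ satisfies $\|\vu-\vp(\vx)\|_1<\delta n$. Moreover, every codeword has at least $(1-\epsilon)n$ distinct reads.
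\end{thm}

In particular, the decoder succeeds whenever $\ssyn=0$ and $\scov+2\sseq<\delta n$. The idea is to write a codeword of an outer code into the successor table of a de Bruijn sequence. A read then reveals one entry of the table together with its address. The address consists of the preceding data symbols, so it takes up no additional space.

For the outer code, we use the nearly MDS codes of Guruswami and Indyk. The form below follows from their construction by interleaving codewords and padding the length.

\begin{thm}[Guruswami and Indyk~\cite{GI}]\label{thm:GI}
Fix $\Delta,\gamma>0$ with $\Delta+\gamma<1$, and fix a sufficiently large integer $B$. For all large $N$, there is an explicit code of length $N$ over the alphabet $\FF_2^B$, with rate at least $1-\Delta-\gamma$ and Hamming distance at least $\Delta N$. It can be encoded in polynomial time, and decoded in polynomial time from $e_1$ errors and $e_2$ erasures whenever $2e_1+e_2<\Delta N$.
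\end{thm}

\subsection{Parameters}

The symbols $f$, $h$, $r$ and $J$ are given new meanings in the remaining sections. Let $\gamma>0$ be a sufficiently small constant and put $\Delta=\delta/(1-3\gamma)+3\gamma$. For a large constant $B$, let
\[
B'=\ceil{\gamma B},\qquad Q=2^{B+B'},\qquad w=\ceil{\log Q}+1 .
\]
We take $B$ so large that Theorem~\ref{thm:GI} applies, $\log2^B\ge(1-2\gamma)w$, and $2^{-B'/2}\le\gamma$. Fix a surjective $\FF_2$-linear map $\pi:\FF_Q\to\FF_2^B$.

A \emph{cell} is the symbol $1$ followed by $w-1$ symbols that represent an element of $\FF_Q$. A \emph{header} consists of four cells followed by $10^w$. A \emph{frame} is a header followed by $J=\ceil{6/\gamma}$ \emph{data cells}, and its length is at most $(1+\gamma)Jw$. In a sequence of frames, $w$ consecutive zeros occur only at the end of a header.

Let $N=rQ^h$ be the largest integer of this form with $Q\le r<Q^2$ and $(1+2\gamma)wN\le n$. Since $1/Q\le\gamma$ and $Q^h\le n$, we have
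\begin{equation}\label{eq:sizes}
(1-3\gamma)n\le wN\le n,\qquad wh\le\frac{\log n}{1-2\gamma}.
\end{equation}
We index the coordinates of the outer code of Theorem~\ref{thm:GI} by the \emph{addresses} $(j,\vs)$, where $j\in\bb{r}$ and $\vs=s_1\cdots s_h\in\FF_Q^h$. A \emph{group} is a set of $Q$ addresses that differ only in $s_1$.

\subsection{Encoding}

Encode the message as an outer codeword $\vc$, and proceed in three steps.

{\bf Balancing}. For a \emph{seed} $(a,b)\in\FF_Q^2$, give the address $(j,\vs)$ the \emph{target} $\vc(j,\vs)+\pi(as_1+b)$. If the seed is random, then the targets within a group are uniform and pairwise independent. The number of times a given target occurs in the group then has mean $2^{B'}$ and variance at most $2^{B'}$. So the expected amount by which it exceeds $2^{B'}$ is at most $2^{B'/2}\le\gamma2^{B'}$.

Hence, for some seed, these surpluses total at most $\gamma N$ over all groups and targets. Take the first such seed. Every fiber of $\pi$ has size $2^{B'}$, so we can assign values $f(j,\vs)\in\FF_Q$, bijectively within each group, such that
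\begin{equation}\label{eq:table}
\pi(f(j,\vs))=\vc(j,\vs)+\pi(as_1+b)
\end{equation}
at all but $\gamma N$ addresses.

{\bf Joining cycles}. For each $j$, the map $\vs\mapsto s_2\cdots s_hf(j,\vs)$ is a permutation of $\FF_Q^h$. A word on a cycle of length $L\le h/2$ has period $L$. So the permutation has at most $2Q^{h/2}+2Q^h/h=o(Q^h)$ cycles.

We apply the classical cycle-joining method~\cite{Golomb}. If every group lies within one cycle, then each cycle is closed under all arcs of the de Bruijn graph on $\FF_Q^h$, and there is only one cycle. Otherwise, take two addresses of a group that lie on different cycles and exchange their values of $f$. This merges the two cycles. After $o(N)$ exchanges, there is a single cycle for each $j$, and~\eqref{eq:table} holds at all but $(\gamma+o(1))N$ addresses.

{\bf Writing}. The cycle for $j$ gives a sequence of $Q^h+h$ elements of $\FF_Q$. Its substrings of length $h+1$ are the words $\vs f(j,\vs)$, each occurring once. Write this sequence into the data cells of consecutive frames, completing the last frame arbitrarily. In every header, use two cells for the seed and two for $j$. Concatenate the $r$ resulting \emph{parts}. Their total length is at most $(1+\gamma)wN+O(\log n)\le n$, and we append ones to obtain the codeword $\vx\in\bb{q}^n$.

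All choices are made by fixed rules and take polynomial time. The logarithm of the number of messages is at least $(1-\Delta-\gamma)(1-2\gamma)(1-3\gamma)n$, which exceeds $(1-\delta-\epsilon)n$ for small $\gamma$.

\section{Decoding from Noisy Profiles}\label{sec:decoding}

\subsection{Proof of Theorem~\ref{thm:explicit}}

We let each $\ell$-gram cast at most one \emph{vote}. The first complete header in the $\ell$-gram gives a seed $(a,b)$, an index $j$, and the positions of all cell boundaries. If the $\ell$-gram begins inside a data cell, then its next $h+1$ data cells spell a word $\vs y$, with $\vs\in\FF_Q^h$ and $y\in\FF_Q$. In this case it votes, under the seed $(a,b)$, for the value $\pi(y)-\pi(as_1+b)$ at the address $(j,\vs)$. An $\ell$-gram that cannot be parsed in this way casts no vote.

By~\eqref{eq:sizes}, the cells just used end within
\[
(1+\gamma)wh+O(1)\le\frac{1+\gamma}{1-2\gamma}\log n+O(1)\le\ell
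\]
symbols when $\gamma$ is small. So every read of $\vx$ that lies within one part is parsed correctly, while reads within the final run of ones cast no vote. Apart from $O(\ell)$ exceptions at the ends of the parts, the voting reads of $\vx$ are, for each address $(j,\vs)$, the $w$ reads that begin in the data cell preceding $\vs$ in part $j$. These reads are distinct, since parsing recovers both the address and the offset within the cell. Hence $\vx$ has at least $wN-O(\ell)\ge(1-\epsilon)n$ distinct reads.

Let $V(\vu)$ be the vector of vote counts produced by $\vu$, indexed by seed, address and value. The map $V$ is linear and does not increase the $L_1$-norm. Let $V^*_\vx$ be the vector that has, under the seed of $\vx$, exactly $w$ votes for $\vc(j,\vs)$ at each address $(j,\vs)$, and no other votes. Then
\begin{equation}\label{eq:votes}
\|V(\vp(\vx))-V^*_\vx\|_1\le2w(\gamma+o(1))N+O(\ell)\le3\gamma wN .
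\end{equation}
If $\vx$ and $\vy$ encode different messages, then $\|V^*_\vx-V^*_\vy\|_1\ge2w\Delta N$, whether or not their seeds agree. Therefore
\[
\dg(\vx,\vy)\ge(\Delta-3\gamma)wN\ge\delta n .
\]

To decode, we use Forney's generalized minimum distance method~\cite{Forney}. Suppose that $\|\vu-\vp(\vx)\|_1<\delta n$. By~\eqref{eq:sizes} and~\eqref{eq:votes}, we have $\|V(\vu)-V^*_\vx\|_1<w\Delta N$. Consider the votes under the correct seed, and let $D_i$ be the contribution of address $i$ to this norm. The \emph{margin} of a value at an address is its number of votes minus the number of votes for all other values there. The correct value has margin at least $w-D_i$, and every other value has margin at most $D_i-w$.

For a threshold $\tau\in\{1,\ldots,w\}$, output at each address the unique value of margin at least $\tau$, or an erasure if there is none. At address $i$, the correct value is missed for at most $\min(w,D_i)$ thresholds, and a wrong value is output for at most $\max(0,D_i-w)$ thresholds. So the numbers $e_1(\tau)$ of errors and $e_2(\tau)$ of erasures satisfy
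\[
\sum_{\tau=1}^w\bigl(2e_1(\tau)+e_2(\tau)\bigr)\le\sum_iD_i<w\Delta N .
\]
Hence, for some $\tau$, the outer decoder returns $\vc$.

The decoder tries all $Q^2w$ choices of seed and threshold, encodes each message it finds, and accepts a message whose profile is at $L_1$-distance less than $\delta n$ from $\vu$. The stored message is accepted. No other message is, because the code has distance at least $\delta n$. This completes the proof of Theorem~\ref{thm:explicit}.

\subsection{Reads from Random Positions}

In the shotgun sequencing channel, a word is regarded as cyclic, and $cn/L$ substrings of length $L=\bar L\log n$ are read without error from independent uniform positions. Ravi \etal{}~\cite{RVS} proved that for $q=2$ and constants $c>0$ and $\bar L>1$, its capacity is $1-e^{-c(1-1/\bar L)}$.

\begin{cor}\label{cor:shotgun}
Every rate below $1-e^{-c(1-1/\bar L)}$ is achieved on the shotgun sequencing channel by explicit codes with polynomial-time encoding and decoding.
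\end{cor}

\begin{proof}
Choose $1<\beta<\bar L$, and put $\ell=\ceil{\beta\log n}$ and $\delta_0=e^{-c(1-\beta/\bar L)}$. Use the code of Theorem~\ref{thm:explicit} with $\delta=\delta_0+2\epsilon$. A given window of length $\ell$ lies in none of the sampled substrings with probability $(1-(L-\ell+1)/n)^{cn/L}=\delta_0+o(1)$. Moving one sample changes the number of such windows by at most $L$. By the bounded differences inequality, this number is $(\delta_0+o(1))n$ with probability tending to one.

Let $\vu$ be the indicator vector of the set of $\ell$-grams that occur in the samples. Missed windows, windows that wrap around the end of $\vx$, and repeated reads of $\vx$ together give
\[
\|\vu-\vp(\vx)\|_1\le(\delta_0+o(1))n+\ell+\epsilon n<\delta n,
\]
so decoding succeeds. The rate is at least $1-\delta_0-3\epsilon$, and it remains to let $\beta\to1$ and $\epsilon\to0$.
\end{proof}

\end{document}
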